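\documentclass{amsart}

\usepackage{amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{mathtools}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\p}{\mathbf{p}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Connectedness in Dubins' random graph for an arbitrary sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Join each positive integer $n$ to each smaller one independently with probability $p_n$. Answering a question of Dubins, Shepp showed that for $p_n=\lambda/n$ this graph is almost surely connected exactly when $\lambda>1/4$. We give a necessary and sufficient condition for an arbitrary sequence $(p_n)$, in terms of an explicit nonlinear recursion. If $p_n$ decreases to $0$ and $\liminf np_n>2/9$, the condition is equivalent to oscillation of a linear difference equation. We also show that $2/9$ cannot be lowered.
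\end{abstract}

\maketitle

\section{Introduction}

Let $\p=(p_1,p_2,\ldots)$ be a sequence in $[0,1)$. \emph{Dubins' graph} $G(\p)$ has vertex set $\{1,2,\ldots\}$, and each pair $i<j$ is joined with probability $p_j$, independently of the other pairs. We ask for which $\p$ this graph is connected. For example, if $\sum p_n^2=\infty$, then any two vertices almost surely have a common neighbor. If $\sum p_n<\infty$, there are almost surely infinitely many isolated vertices, because the bound $np_n+\sum_{j>n}p_j$ on the probability that $n$ has a neighbor tends to $0$ along a subsequence. From now on we assume that
\begin{equation}\label{eq:div}
\sum_n p_n=\infty .
\end{equation}

It helps to picture the vertices arriving one at a time. A new vertex hits some of the existing components, preferring the large ones, and fuses those that it hits. By \eqref{eq:div} every component grows forever. Two components of sizes $y$ and $y'$ are fused at step $n$ with probability about $p_n^2yy'$, so the question is whether components grow fast enough to find each other. Their growth is hard to follow, since it comes from absorbing other components, and for an irregular sequence $\p$ it can be dominated by a few large jumps.

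Dubins conjectured in 1984 that the graph is connected when $p_n=1/n$. Kalikow and Weiss \cite{KW} took up the general question of when an infinite graph with independent edges is connected, and determined when a zero--one law holds. For $p_n=\lambda/n$ they proved connectedness if $\lambda>1$ and disconnectedness if $\lambda<1/4$. Shepp \cite{Sh} closed the gap: the graph is connected if and only if $\lambda>1/4$. Durrett and Kesten \cite{DK} then treated edge probabilities $\lambda h(i,j)$ with $h$ homogeneous of degree $-1$, and found the critical value to be $(\int_0^\infty h(1,y)y^{-1/2}\,dy)^{-1}$. See also Zhang \cite{Zh} for the critical case.

Later work has mostly concerned the graph on the first $n$ vertices, known as the uniformly grown random graph. Bollob\'as, Janson and Riordan \cite{BJR05} showed that its phase transition has infinite order. Jorritsma, Maillard and M\"orters \cite{JMM} found its critical window, which has width of order $(\log n)^{-2}$. All of these threshold results are for edge probabilities that are invariant under scaling. We know of no earlier necessary and sufficient condition for connectedness of $G(\p)$, even for decreasing $\p$.

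\subsection*{Overview of results}

It is convenient to work with Poisson numbers of edges. Given a symmetric nonnegative matrix $W=(w_{ij})_{i,j\geq1}$, let $G(W)$ be the multigraph with an independent Poisson($w_{ij}$) number of edges between each pair $i\neq j$. Call a sequence $x=(x_i)$ of positive numbers a \emph{barrier} for $W$ if
\begin{equation}\label{eq:barrier}
(Wx)_i<\infty\quad\text{and}\quad (1-x_i)(Wx)_i\leq x_i\qquad\text{for all } i .
\end{equation}

\begin{thm}\label{thm:dis}
If $\sum_j w_{1j}=\infty$ and $W$ has a barrier, then $G(W)$ almost surely has infinitely many components.
\end{thm}

This is a form of the usual domination of a component by a branching process, and \eqref{eq:barrier} is a relative of the survival equation in \cite{BJR07}. Our main result is that the converse holds for weights of product form, with no regularity assumption on the factors.

\begin{thm}\label{thm:con}
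Let $a_i>0$ and $b_j\geq0$, with $\sum b_j=\infty$. Put $w_{ij}=w_{ji}=a_ib_j$ for $i<j$, and $w_{ii}=0$. If $W$ has no barrier, then $G(W)$ is almost surely connected.
\end{thm}

The proof does not estimate the size of any component directly. We first prove an inequality, valid for arbitrary weights on a finite set, which bounds the probability that a component is a tree by a variational quantity (Proposition \ref{prop:tree}). When there is no barrier, it forces every component to acquire cycles forever. Next, the product form makes two components compete as the colors in a P\'olya urn. We use this to show that if both grew slowly, then the weaker one would acquire only finitely many cycles. So all components grow quickly, and a second use of the urn shows that they merge.

For Dubins' graph the existence of a barrier is decided by a recursion. Given $t>0$, put $A_0=0$, $B_0=t$ and, as long as $B_{n-1}>0$,
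\begin{equation}\label{eq:rec}
u_n=B_{n-1}+p_nA_{n-1},\quad x_n=\frac{u_n}{1+u_n},\quad A_n=A_{n-1}+x_n,\quad B_n=B_{n-1}-p_nx_n .
\end{equation}
We say that the recursion \emph{survives} if $B_n>0$ for all $n$. Let $P$ be the matrix with entries $p_{\max(i,j)}$, diagonal included.

\begin{thm}\label{thm:dubins}
For every sequence $\p$ in $[0,1)$ satisfying \eqref{eq:div}, the following are equivalent.
\begin{enumerate}
\item[(a)] $G(\p)$ is almost surely connected.
\item[(b)] $P$ has no barrier.
\item[(c)] There is no $t>0$ for which the recursion \eqref{eq:rec} survives.
\end{enumerate}
If they fail, then $G(\p)$ almost surely has infinitely many components.
\end{thm}

If we replaced $u_n/(1+u_n)$ by $u_n$ in \eqref{eq:rec}, then $A_n$ would solve the discrete Sturm--Liouville equation
\begin{equation}\label{eq:SL}
y_{n+1}-2y_n+y_{n-1}+q_ny_n=0,\qquad q_n=p_n-p_{n+1}.
\end{equation}
This equation is called \emph{oscillatory} if none of its solutions is eventually positive. The next result says when the linearization gives the right answer.

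\begin{thm}\label{thm:osc}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that $p_n$ is nonincreasing, $p_n\to0$, and $\liminf np_n>2/9$. Then $G(\p)$ is almost surely connected if and only if \eqref{eq:SL} is oscillatory.
\item[(ii)] For every $\lambda<2/9$ there is a nonincreasing sequence with $p_n\to0$ and $np_n\geq\lambda$ for which \eqref{eq:SL} is oscillatory, but $G(\p)$ almost surely has infinitely many components.
\end{enumerate}
\end{thm}

\noindent
So Shepp's constant is the $1/4$ of the classical oscillation tests of Kneser and Hille \cite{Hi}. We end with two families of examples. The first refines Shepp's threshold to every logarithmic order. The second is a chain of critical Erd\H{o}s--R\'enyi graphs, where the threshold comes from the nonlinear term. Put $L_0(n)=1$, $L_1(n)=\log n$, $L_2(n)=\log n\cdot\log\log n$, and so on.

\begin{cor}\label{cor:ex}
\leavevmode
\begin{enumerate}
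\item[(i)] Let $k\geq1$ and $c\geq0$, and suppose that for large $n$
\[
p_n=\frac1{4n}\Big(\sum_{j=0}^{k-1}\frac1{L_j(n)^2}+\frac{c}{L_k(n)^2}\Big).
\]
Then $G(\p)$ is almost surely connected if and only if $c>1$.
\item[(ii)] Let $\alpha>1$, $n_0=0$ and $n_k=\lceil\exp(\alpha^k)\rceil$ for $k\geq1$. Put $p_n=1/n_k$ for $n_{k-1}<n\leq n_k$. Then $G(\p)$ is almost surely connected if and only if $\alpha<2$.
\end{enumerate}
\end{cor}

We do not settle the problem for arbitrary matrices, and some structure is needed in Theorem \ref{thm:con}. To see this, take $w_{ij}=1/(ij)$ and add $2$ to the weight of each pair $\{2k-1,2k\}$. A barrier would be at least $1/2$ on every such pair, making $Wx$ infinite, so there is none. Yet after each pair is contracted to a point, a multiple of $(k^{-1/2})$ is a barrier, so the graph has infinitely many components.

\section{Proofs}

Write $f(u)=u/(1+u)$, so that the inequality in \eqref{eq:barrier} says $x_i\geq f((Wx)_i)$. To produce a barrier it suffices to find a positive sequence $x$, with $Wx$ finite, and constants $C$ and $m$ such that
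\begin{equation}\label{eq:weak}
(1-Cx_i)(Wx)_i\leq x_i\qquad\text{for all } i>m .
\end{equation}
Indeed, $Kx$ is then a barrier for $K=\max(C,1/x_1,\ldots,1/x_m)$.

Two parallel edges count as a cycle. We will use L\'evy's form of the Borel--Cantelli lemma: if $E_n\in\F_n$ for a filtration $(\F_n)$, then almost surely $E_n$ occurs infinitely often if and only if $\sum\P[E_n\mid\F_{n-1}]=\infty$.

\subsection{Proof of Theorem \ref{thm:dis}}

\begin{proof}
Let $x$ be a barrier. Fix a vertex $k$ and put $K=\max(2,1/x_k)$. Let $g_r(i)$ be the probability that $i$ is within graph distance $r$ of $k$. We show by induction on $r$ that $g_r(i)\leq Kx_i$. This is clear if $r=0$ or $i=k$. For $i\neq k$, condition on the graph with $i$ removed and apply Jensen's inequality. Using $1-e^{-s}\leq s/(1+s/2)$ and $K\geq2$, we get
\[
g_{r+1}(i)\leq 1-e^{-(Wg_r)_i}\leq 1-e^{-K(Wx)_i}\leq Kf((Wx)_i)\leq Kx_i .
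\]
So $i$ and $k$ are connected with probability at most $Kx_i$.

Since $\sum_jw_{1j}=\infty$ and $(Wx)_1<\infty$, we have $\inf_i x_i=0$. Hence, for each $m$, the probability that every vertex is connected to $\{1,\ldots,m\}$ is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:con}}

Call $a(S)=\sum_{i\in S}a_i$ the \emph{mass} of a set $S$, and let $G_n$ be the graph induced on the vertices up to $n$. Vertex $n$ sends an independent Poisson($b_na(S)$) number of edges to each component $S$ of $G_{n-1}$. We say that $n$ \emph{hits} a set of earlier vertices if it sends at least one edge to it.

We begin with the urn. At some time $m$, take two disjoint nonempty unions of components of $G_m$, and color them red and blue. For $n\geq m$ let $U_n$ be the union of the components of $G_n$ that meet these sets. If $n>m$ does not hit $U_{n-1}$, then $U_n=U_{n-1}$. If it does, choose one of its edges to $U_{n-1}$ uniformly, and give all of $U_n\setminus U_{n-1}$ the color of the endpoint of that edge. Until some vertex hits both colors, each color class is a union of components. Put
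\[
Z_n=a(U_n),\qquad \delta_n=1-Z_{n-1}/Z_n,
\]
and let $\pi_n$ be the fraction of the mass of $U_n$ that is red.

Let $\F_n$ be generated by $G_n$ and the choices made up to time $n$. Let $\G_n$ be generated by $\F_{n-1}$, the edges from $n$ to earlier vertices outside $U_{n-1}$, and the number of edges from $n$ to $U_{n-1}$. Note that $\delta_n$ is $\G_n$-measurable. The following identities are the standard ones for a P\'olya urn with varying additions; see \cite{Pe}.

\begin{lemma}\label{lem:urn}
For $n>m$ we have $\E[\pi_n\mid\G_n]=\pi_{n-1}$ and
\[
\E[\pi_n(1-\pi_n)\mid\G_n]=(1-\delta_n^2)\,\pi_{n-1}(1-\pi_{n-1}).
\]
\end{lemma}

\begin{proof}
There is nothing to prove unless $n$ hits $U_{n-1}$. Given $\G_n$, the endpoints in $U_{n-1}$ of the edges from $n$ are independent, with law proportional to mass. So $\pi_n=(1-\delta_n)\pi_{n-1}+\delta_n\xi$, where $\xi$ is conditionally Bernoulli($\pi_{n-1}$). Both identities follow.
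\end{proof}

Let $Y_n(v)$ be the mass of the component of $v$ in $G_n$. The heart of the matter is the following lower bound on its growth.

\begin{prop}\label{prop:growth}
Under the assumptions of Theorem \ref{thm:con}, for every vertex $v$,
\[
\sum_{n>v} b_n^2\,Y_{n-1}(v)^2=\infty\qquad\text{almost surely.}
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:con}]
Fix vertices $v$ and $v'$, and let $m$ be the larger one. If they lie in different components of $G_m$, start the urn from these two components. By Lemma \ref{lem:urn}, $\pi_n$ is a bounded martingale, so it converges almost surely.

Consider the event that $v$ and $v'$ are never connected. On this event no vertex hits both colors, and the two colors have masses $Y_n(v)$ and $Y_n(v')$. Since $\pi_n$ converges, we have $Y_n(v')\geq Y_n(v)/2$ for all large $n$, or the same with $v$ and $v'$ exchanged. In the first case, the conditional probability that $n$ hits both colors is eventually at least
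\[
\big(1-e^{-b_nY_{n-1}(v)/2}\big)^2 .
\]
These numbers are not summable, by Proposition \ref{prop:growth}. The second case is symmetric. By L\'evy's lemma, the event has probability zero.
\end{proof}

To prove Proposition \ref{prop:growth} we need a supply of cycles. The next inequality does not use the product form. Let $V$ be a finite set, let $(w_{ij})_{i,j\in V}$ be symmetric and nonnegative with zero diagonal, and let $h\in[0,\infty)^V$. Form the Poisson multigraph on $V$, and add a vertex $o$ that is joined to each $j$ by an independent Poisson($h_j$) number of edges. Let $\Pi(V,h)$ be the probability that the component of $o$ is a tree, and define
\begin{equation}\label{eq:energy}
\En(V,h)=\max_{x\in[0,1)^V}\Big\{\sum_{i\in V}h_ix_i+\frac12\sum_{i,j\in V}w_{ij}x_ix_j+\sum_{i\in V}\big(x_i+\log(1-x_i)\big)\Big\}.
\end{equation}
The maximum is attained, because the expression tends to $-\infty$ as any coordinate tends to $1$.

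The terms in \eqref{eq:energy} that involve $x_j$ add up to $(1+u)x_j+\log(1-x_j)$, where $u=h_j+\sum_iw_{ij}x_i$ does not depend on $x_j$. Therefore every maximizer satisfies
\begin{equation}\label{eq:EL}
x_j=f\Big(h_j+\sum_{i\in V}w_{ij}x_i\Big),
\end{equation}
and at a maximizer those terms add up to $u+\log(1-x_j)$.

\begin{prop}\label{prop:tree}
$\Pi(V,h)\leq\exp\big(\En(V,0)-\En(V,h)\big)$.
\end{prop}

\begin{proof}
We use induction on $|V|$ and, for fixed $V$, on the number of nonzero coordinates of $h$. If $h=0$, both sides equal $1$. Otherwise fix $j$ with $h_j>0$, and let $h^s$ be $h$ with its $j$th coordinate replaced by $s$. Put $V'=V\setminus\{j\}$ and $h'_i=h_i+w_{ij}$ for $i\in V'$.

If the component of $o$ is a tree, there is at most one edge between $o$ and $j$. When there is exactly one, contracting it does not affect whether the component is a tree. This gives the deletion--contraction identity
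\begin{equation}\label{eq:dc}
e^s\,\Pi(V,h^s)=\Pi(V,h^0)+s\,\Pi(V',h').
\end{equation}

Let $Q(s)=\exp(\En(V,0)-\En(V,h^s))$. By induction, $\Pi(V,h^0)\leq Q(0)$. The function $s\mapsto\En(V,h^s)$ is a maximum of affine functions with slopes in $[0,1)$, so it is Lipschitz. At a point $s$ where it is differentiable, its derivative is $x_j$, where $x$ is any maximizer for $h^s$. At such a point,
\begin{equation}\label{eq:deriv}
\frac{d}{ds}\big(e^sQ(s)\big)=(1-x_j)\,e^sQ(s).
\end{equation}
Use the restriction of $x$ to $V'$ as a trial point for $\En(V',h')$. Compared with $\En(V,h^s)$, we lose the terms involving $x_j$, whose sum is $s+\sum_iw_{ij}x_i+\log(1-x_j)$, and we gain $\sum_iw_{ij}x_i$. Hence
\[
\En(V',h')\geq\En(V,h^s)-s-\log(1-x_j).
\]
Also $\En(V',0)\leq\En(V,0)$, as we may set the $j$th coordinate to $0$. The induction hypothesis for $V'$ now gives
\[
\Pi(V',h')\leq\exp\big(\En(V',0)-\En(V',h')\big)\leq(1-x_j)\,e^sQ(s).
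\]
Integrating \eqref{eq:deriv} over $[0,h_j]$ and comparing with \eqref{eq:dc}, we obtain $\Pi(V,h)\leq Q(h_j)$.
\end{proof}

We return to the weights of Theorem \ref{thm:con}.

\begin{lemma}\label{lem:cycle}
Suppose that $W$ has no barrier, and let $m\geq1$ and $c>0$. To the subgraph of $G(W)$ on $\{m+1,m+2,\ldots\}$ add a vertex $o$, joined to each $j$ by an independent Poisson$(cb_j)$ number of edges. Then the component of $o$ almost surely contains a cycle.
\end{lemma}

\begin{proof}
Suppose that the component is a tree with probability $\epsilon>0$. Put $h_j=cb_j$ and $V_N=\{m+1,\ldots,N\}$, so that $\Pi(V_N,h)\geq\epsilon$ for all $N$. Let $x^N$ be a maximizer for $\En(V_N,h/2)$. Using it as a trial point for $\En(V_N,h)$, and then Proposition \ref{prop:tree}, we find
\[
\frac12\sum_{j\in V_N}h_jx^N_j\leq\En(V_N,h)-\En(V_N,h/2)\leq\En(V_N,h)-\En(V_N,0)\leq\log(1/\epsilon).
\]
Pass to a subsequence along which $x^N_j$ converges to some $x_j$ for every $j>m$. Fatou's lemma and \eqref{eq:EL} give
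\[
\sum_{j>m}b_jx_j<\infty,\qquad x_j\geq f\Big(\frac{cb_j}{2}+\sum_{i>m}w_{ij}x_i\Big)\quad\text{for } j>m .
\]
Set $x_i=c/(2a_1+\cdots+2a_m)$ for $i\leq m$. Then $Wx$ is finite, and $x_j\geq f((Wx)_j)$ for $j>m$. In particular $x_j>0$ whenever $b_j>0$. Every $j$ is followed by some $k$ with $b_k>0$, so $(Wx)_j\geq a_jb_kx_k>0$, and all $x_j$ are positive. By \eqref{eq:weak}, $W$ has a barrier, which is a contradiction.
\end{proof}

The cycles given by Lemma \ref{lem:cycle} do not by themselves show that a component is large, since they may have been formed elsewhere and absorbed later. The next proof controls this with a supermartingale.

\begin{proof}[Proof of Proposition \ref{prop:growth}]
Delete the vertices before $v$, and split $v$ into two nonadjacent vertices $o$ and $o'$, each of mass $a_v/2$. In this proof $G_n$ refers to the modified graph. Start the urn at time $v$, with $o$ red and $o'$ blue. Identifying $o$ and $o'$ recovers the subgraph of $G(W)$ on $\{v,v+1,\ldots\}$, so we may assume that $Z_n\leq Y_n(v)$. With $\beta_n=b_nZ_{n-1}$, it suffices to show that the event
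\[
T=\Big\{\sum_n\beta_n^2<\infty\Big\}
\]
has probability zero.

\smallskip
\emph{Step 1: a supermartingale.}
Call a component of $G_n$ \emph{outer} if it is disjoint from $U_n$, and \emph{cyclic} if it contains a cycle. Put $\psi(y,z)=yz/(y+z)^2$ and
\[
\Gamma_n=\sum_{S}\psi(a(S),Z_n),\qquad H_n=\prod_{k=v+1}^n(1-\delta_k^2),\qquad M_n=H_n(1+\Gamma_n),
\]
where $S$ ranges over the cyclic outer components of $G_n$. We claim that $M_n$ is a supermartingale.

Let $X_n$ be $a_n$ plus the total mass of the outer components of $G_{n-1}$ that $n$ hits. Let $J_n$ be the event that $n$ sends at least two edges to one of these components. Given $\F_{n-1}$, the pair $(X_n,J_n)$ is independent of the edges from $n$ to $U_{n-1}$. Therefore
\begin{equation}\label{eq:delta}
\E[\delta_n^2\mid\F_{n-1}]=(1-e^{-\beta_n})\,\E\Big[\frac{X_n^2}{(X_n+Z_{n-1})^2}\,\Big|\,\F_{n-1}\Big].
\end{equation}
A Poisson($\mu$) variable conditioned to be positive exceeds $1$ with probability at most $\mu$. Conditioning on which outer components are hit, we deduce that
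\begin{equation}\label{eq:double}
\P[J_n\mid\F_{n-1},X_n]\leq b_nX_n .
\end{equation}

Let $S$ be a cyclic outer component of $G_{n-1}$, and let $S'$ be the component of $G_n$ that contains it. Apply Lemma \ref{lem:urn} to one step of an auxiliary urn whose colors are $S$ and $U_{n-1}$. If $S'$ is outer, the new masses of these colors are $a(S')$ and $Z_n$. Hence
\[
\E\big[\psi(a(S'),Z_n);\,S'\text{ is outer}\mid\F_{n-1}\big]\leq\psi(a(S),Z_{n-1}).
\]
There is at most one cyclic outer component of $G_n$ that is not of the form $S'$. It can arise only if $J_n$ occurs and $n$ misses $U_{n-1}$, and then its mass is $X_n$. By \eqref{eq:double} and \eqref{eq:delta}, its expected contribution to $\Gamma_n$ is at most
\begin{align*}
e^{-\beta_n}\,\E[b_nX_n\,\psi(X_n,Z_{n-1})\mid\F_{n-1}]
&=\beta_ne^{-\beta_n}\,\E\Big[\frac{X_n^2}{(X_n+Z_{n-1})^2}\,\Big|\,\F_{n-1}\Big]\\
&\leq\E[\delta_n^2\mid\F_{n-1}].
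\end{align*}
Thus $\E[\Gamma_n-\delta_n^2\mid\F_{n-1}]\leq\Gamma_{n-1}$. Since $M_n\leq H_{n-1}(1-\delta_n^2+\Gamma_n)$, the claim follows. In particular, $\sup_nM_n<\infty$ almost surely.

\smallskip
\emph{Step 2: the arrival of cycles.}
Let $E_n$ be the event that $U_n$ contains a cycle which is not contained in $U_{n-1}$. On this event $n$ hits $U_{n-1}$. If the cycle passes through $n$, then $n$ sends two edges to a single component of $G_{n-1}$. If not, the cycle lies in an outer component of $G_{n-1}$ that $n$ hits. So $E_n$ is contained in the union $E_n^*\in\G_n$ of the following events:
\begin{enumerate}
\item $n$ sends at least two edges to $U_{n-1}$;
\item $n$ hits $U_{n-1}$ and $X_n\geq Z_{n-1}$, that is, $\delta_n\geq1/2$;
\item $n$ hits $U_{n-1}$, $X_n<Z_{n-1}$, and $J_n$ occurs;
\item $n$ hits $U_{n-1}$ and a cyclic outer component of mass less than $Z_{n-1}$.
\end{enumerate}
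Given $\F_{n-1}$, events (1) and (3) each have probability at most $\beta_n^2$, the latter by \eqref{eq:double}. Event (2) has probability at most $4\E[\delta_n^2\mid\F_{n-1}]$. Event (4) has probability at most $4\beta_n^2\Gamma_{n-1}$, since $y/z\leq4\psi(y,z)$ when $y\leq z$. Consequently
\[
H_{n-1}\,\P[E_n^*\mid\F_{n-1}]\leq4\beta_n^2M_{n-1}+4\,\E[H_{n-1}-H_n\mid\F_{n-1}].
\]
The sum over $n$ of the last term has expectation at most $4$. By Step 1,
\begin{equation}\label{eq:summable}
\sum_nH_{n-1}\,\P[E_n^*\mid\F_{n-1}]<\infty\qquad\text{almost surely on } T .
\end{equation}

\smallskip
\emph{Step 3: the weaker color.}
By the symmetry between the colors, it is enough to show that $T'=T\cap\{\lim\pi_n\leq1/2\}$ has probability zero. Lemma \ref{lem:urn} shows that $\pi_n(1-\pi_n)/H_n$ is a nonnegative martingale, so it is almost surely bounded. Hence $\pi_n=O(H_n)$ almost surely on $T'$.

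The conditional probability that $E_n^*$ occurs and $n$ is colored red is $\pi_{n-1}\P[E_n^*\mid\F_{n-1}]$. So by \eqref{eq:summable}, the bound for event (1), and L\'evy's lemma, almost surely on $T'$ there is an $m\geq v$ such that for all $n>m$:
\begin{enumerate}
\item[(A)] $n$ sends at most one edge to $U_{n-1}$;
\item[(B)] if $E_n$ occurs, then $U_n\setminus U_{n-1}$ is blue.
\end{enumerate}

Consider an edge $\{i,n\}$ with $i$ earlier than $n$ and $n>m$, whose endpoints are eventually colored. If $i\in U_{n-1}$, then $n$ receives the color of $i$, by (A). Otherwise $i$ and $n$ are colored at the same step. In both cases they have the same color. It follows that the component of $o$ in the graph induced on $\{o,m+1,m+2,\ldots\}$ is entirely red.

By Lemma \ref{lem:cycle}, which almost surely holds for all $m$ at once, this component contains a cycle. Let $n$ be the first time that the cycle is contained in $U_n$. Then $n>m$, the event $E_n$ occurs, and $U_n\setminus U_{n-1}$ contains a red vertex. This contradicts (B), so $\P[T']=0$.
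\end{proof}

\subsection{Proof of Theorem \ref{thm:dubins}}

\begin{proof}
We first show that (b) implies (a). Let $W$ be $P$ with its diagonal removed, which is the case $a_i=1$, $b_j=p_j$ of Theorem \ref{thm:con}. Suppose that $x$ is a barrier for $W$. For $i\geq2$ we have $p_ix_1\leq(Wx)_i$, and hence $(Px)_i\leq(1+x_i/x_1)(Wx)_i$. With $C=1+1/x_1$ we have $(1-Cx_i)(1+x_i/x_1)\leq1-x_i$. So $x$ satisfies \eqref{eq:weak} for $P$, contrary to (b). Thus $W$ has no barrier, and $G(W)$ is almost surely connected. Since $1-e^{-p_j}\leq p_j$, so is $G(\p)$.

Next suppose that $P$ has a barrier $x$. Let $W'$ be the matrix of product form with $a_i=1$ and $b_j=-\log(1-p_j)$. After parallel edges are merged, $G(W')$ has the law of $G(\p)$. Put $y_i=(1-p_i)x_i$. Since $b_j\leq p_j/(1-p_j)$,
\[
(W'y)_i\leq(Px)_i/(1-p_i).
\]
We have $x_i\geq f(p_ix_1)\geq f(x_1)p_i$ and $\sum p_ix_i<\infty$, so $p_i\to0$. Hence there is a constant $C$ such that $Cy_i\geq2p_i+x_i$ for all large $i$. For these $i$, either $Cy_i\geq1$, or
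\[
(1-Cy_i)(W'y)_i\leq(1-p_i)^2(1-x_i)\frac{(Px)_i}{1-p_i}\leq y_i .
\]
By \eqref{eq:weak} and Theorem \ref{thm:dis}, there are almost surely infinitely many components. This proves that (a) implies (b), as well as the last assertion of the theorem.

It remains to compare (b) and (c). Note that $u_i=B_i+p_iA_i$. So, as long as the recursion is defined up to time $N$,
\begin{equation}\label{eq:sum}
u_i=B_N+\sum_{j\leq N}p_{\max(i,j)}\,x_j\qquad\text{for } i\leq N .
\end{equation}
If the recursion survives, then $(Px)_i\leq u_i$, and $x$ is a barrier.

Conversely, let $y$ be a barrier for $P$, and suppose that the recursion from $t$ stops at a time $N$ with $B_N\leq0$. Let $\kappa$ be the maximum of $x_j/y_j$ over $j\leq N$, attained at $i$. If $\kappa>1$, then $y_i<x_i<1$, and \eqref{eq:sum} gives
\[
x_i=(1-x_i)u_i\leq\kappa(1-x_i)(Py)_i<\kappa(1-y_i)(Py)_i\leq\kappa y_i=x_i ,
\]
which is absurd. So $\kappa\leq1$, and \eqref{eq:sum} gives $t=u_1\leq(Py)_1$. The recursion therefore survives for every $t>(Py)_1$.
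\end{proof}

\subsection{Proof of Theorem \ref{thm:osc}}

We collect some identities first. Suppose that $\p$ is nonincreasing and that the recursion survives. Then
\begin{equation}\label{eq:mono}
u_{n+1}=u_n-q_nA_n ,
\end{equation}
so $u_n$ and $x_n$ are nonincreasing. They tend to $0$, by \eqref{eq:div} and $\sum p_nx_n\leq t$. We also have $A_n\geq nx_n$ and $B_n\geq np_{2n}x_{2n}$. If $\liminf np_n>0$, it follows that for some $c>0$
\begin{equation}\label{eq:comp}
A_n\geq cnu_n,\qquad cu_{2n}\leq B_n\leq u_{n+1}.
\end{equation}
In terms of $R_n=A_n/B_n$, the recursion reads
\begin{equation}\label{eq:ric}
\frac{B_n}{B_{n-1}}=1-\frac{p_n(1+p_nR_{n-1})}{1+u_n},\qquad
R_n-R_{n-1}=\frac{(1+p_nR_{n-1})^2}{1+u_n}\cdot\frac{B_{n-1}}{B_n}.
\end{equation}
We will use the fact that $r\geq(1+2r/9)^2$ exactly when $9/4\leq r\leq9$.

Given a solution $y$ of \eqref{eq:SL}, put $z_n=y_n-y_{n-1}$, so that $z_{n+1}=z_n-q_ny_n$. We compare $y$ with $A$ by means of a ratio and a Wronskian,
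\[
\theta_n=z_n/u_n,\qquad D_n=y_nu_n-A_nz_n=y_nu_{n+1}-A_nz_{n+1}.
\]
From \eqref{eq:mono} and $u_n-x_n=u_nx_n$ we get
\begin{equation}\label{eq:wr}
D_n-D_{n-1}=\theta_nu_n^2x_n,\qquad \theta_{n+1}-\theta_n=-\frac{q_nD_n}{u_nu_{n+1}} .
\end{equation}
The first identity shows that the effect of the nonlinearity is measured by $\sum u_n^3$. The constant $2/9$ marks the boundary for convergence of this sum.

\begin{proof}[Proof of Theorem \ref{thm:osc}(i)]
Suppose that \eqref{eq:SL} has a solution with $y_n>0$ for $n\geq m$. It is concave from there on, so $z_n\geq0$ for $n>m$. For $i>m$, using $p_n\to0$,
\[
z_i\geq\sum_{n\geq i}q_ny_n=p_iy_m+\sum_{j>m}p_{\max(i,j)}z_j>0 .
\]
The sequence equal to $y_m/m$ for $j\leq m$ and to $z_j$ for $j>m$ therefore satisfies \eqref{eq:weak} for $P$. By Theorem \ref{thm:dubins}, $G(\p)$ is almost surely disconnected.

Conversely, suppose that $G(\p)$ is not almost surely connected, so that the recursion survives for some $t$. Choose $\lambda>2/9$ with $np_n\geq\lambda$ for large $n$, and let $r=\liminf R_n/n$. If $r$ is finite, then \eqref{eq:ric} gives $r\geq(1+\lambda r)^2$. So in any case $r\geq9/4$. Since $\lambda(1+9\lambda/4)>1/3$, there is a $\gamma>1/3$ such that $B_n/B_{n-1}\leq1-\gamma/n$ for large $n$. By \eqref{eq:comp} and monotonicity, $u_j=O(u_{k+1}(k/j)^\gamma)$ uniformly over $j>k$, for large $k$. Summing and using \eqref{eq:comp} again, we find a constant $C$ such that
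\begin{equation}\label{eq:cube}
\sum_{j>k}u_j^3\leq CA_ku_{k+1}^2\qquad\text{for all large } k .
\end{equation}

Take $m$ so large that \eqref{eq:cube} holds for $k\geq m$ and $2Cu_{m+1}<1$. Let $y$ be the solution with $y_m=0$ and $y_{m+1}=u_{m+1}$. Then $\theta_{m+1}=1$ and $D_m=-d$, where $d=A_mu_{m+1}$. Suppose that $D_m,\ldots,D_{n-1}$ lie in $[-d,0)$. By \eqref{eq:wr},
\[
1\leq\theta_j\leq1+d\sum_{m<k<j}\frac{q_k}{u_ku_{k+1}}\qquad\text{for } m<j\leq n .
\]
So $D_n\geq-d$, and by \eqref{eq:wr}, \eqref{eq:cube} and \eqref{eq:mono},
\begin{align*}
\frac{D_n}{d}&\leq-1+\frac1d\sum_{j>m}u_j^3+\sum_{k>m}\frac{q_k}{u_ku_{k+1}}\sum_{j>k}u_j^3\\
&\leq-1+Cu_{m+1}+C\sum_{k>m}q_kA_k=-1+2Cu_{m+1}<0 .
\end{align*}
By induction, $\theta_n\geq1$ for all $n>m$. Thus $y_n>0$ for all $n>m$, and \eqref{eq:SL} is not oscillatory.
\end{proof}

For part (ii) we may assume that $1/5\leq\lambda<2/9$. We start from $p_n=\lambda/n$ and insert flat stretches, each tuned so that a solution of \eqref{eq:SL} turns downward while the recursion survives.

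Since $(1+9\lambda)^2<9$, the formulas \eqref{eq:ric} give an integer $N_0$, depending only on $\lambda$, with the following property. If $n\geq N_0$ and $p_{n+1}=\lambda/(n+1)$, then
\begin{equation}\label{eq:trap}
B_n>0,\ R_n<9n\quad\Longrightarrow\quad B_{n+1}>0,\ R_{n+1}<9(n+1).
\end{equation}
Fix $t=N_0+1$. Call a nonincreasing sequence $\p$ \emph{good} if $p_n\geq\lambda/n$ for all $n$, with equality for large $n$, and the recursion from $t$ survives with $R_n<9n$ for large $n$. The sequence $\lambda/n$ is good by \eqref{eq:trap}, because $A_{N_0}<N_0$ and $B_{N_0}>1$.

\begin{lemma}\label{lem:plateau}
Let $\p$ be good, and let $m$ and $N_1$ be positive integers. There is a good sequence, agreeing with $\p$ up to index $N_1$, for which the solution of \eqref{eq:SL} with $y_m=0$ and $y_{m+1}=1$ has $z_n\leq0$ for some $n>m$.
\end{lemma}

\begin{proof}
We may assume that for $\p$ itself $z_n>0$ for all $n>m$. Let $r=\limsup R_n/n\leq9$. By \eqref{eq:ric} we have $B_n/B_{n-1}\to1$ and $r\leq(1+\lambda r)^2$. As $\lambda<2/9$, this forces $r<9/4$. Then $B_n/B_{n-1}\geq1-1/(3n)$ for large $n$, so $\sum u_n^3=\infty$ by \eqref{eq:comp}.

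By \eqref{eq:wr}, $D_n$ is increasing for $n\geq m$. If it were never positive, then $\theta_n$ would be nondecreasing, and the divergence of $\sum u_n^3$ would give $D_n\to\infty$. So we can fix $N>\max(m,N_0,N_1)$ such that $D_N>0$ and $p_n=\lambda/n$ for $n\geq N$.

For an integer $s\geq N$, let $\p^s$ be obtained from $\p$ by setting $p_n=\lambda/N$ for $N\leq n\leq s$. Define $\p^s$ for real $s\geq N$ by linear interpolation. The value of $D_N$ does not depend on $s$. By \eqref{eq:trap}, the set of $s$ for which $\p^s$ is good is relatively open in $[N,\infty)$, and it contains $N$. It does not contain large $s$, since $u_n$ is constant along the flat stretch and $B_n$ decreases linearly there. Let $s^*>N$ be the smallest value that is not good.

For $s<s^*$ we have $B_n\geq p_{n+1}f(p_{n+1}x_1)$, which for each $n\geq1$ is bounded below uniformly in $s$. By continuity, the recursion survives at $s^*$. As $s^*$ is not good, \eqref{eq:trap} implies that $R_n\geq9n$ for all large $n$. Since $\lambda(1+9\lambda)>1/2$, \eqref{eq:ric} and \eqref{eq:comp} give $u_n=O(n^{-1/2})$. Also $q_n\sim\lambda/n^2$, so
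\[
\sum_n\frac{q_n}{u_nu_{n+1}}=\infty .
\]
If $z_n\geq0$ for all $n>N$, then \eqref{eq:wr} would give $D_n\geq D_N>0$ and $\theta_n\to-\infty$, a contradiction. So at $s^*$ we have $z_n<0$ for some $n>N$. The same holds for $s$ slightly smaller than $s^*$, and such an $s$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osc}(ii)]
Apply Lemma \ref{lem:plateau} for $m=1,2,\ldots$ in turn. Each time, take $N_1$ larger than its previous value and than all the indices $n$ found so far, and such that $p_{N_1}=\lambda/N_1$. The sequences stabilize coordinatewise. Their limit is nonincreasing, tends to $0$, and satisfies $np_n\geq\lambda$. Its recursion survives, because $B_n$ depends only on $p_1,\ldots,p_n$. By Theorem \ref{thm:dubins}, the graph almost surely has infinitely many components.

Suppose that \eqref{eq:SL} has a solution $\bar y$ that is positive from some index $m$ on. Being concave, it is nondecreasing there. Let $y$ be the solution with $y_m=0$ and $y_{m+1}=1$. The Wronskian $\bar y_ny_{n+1}-\bar y_{n+1}y_n$ is a positive constant, so $y_n/\bar y_n$ increases strictly from $0$. Then $z_n>0$ for all $n>m$, contrary to the construction. So \eqref{eq:SL} is oscillatory.
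\end{proof}

\subsection{Proof of Corollary \ref{cor:ex}}

\begin{proof}
(i) By \eqref{eq:weak}, changing finitely many $p_n$ does not affect whether $P$ has a barrier. So we may assume that $\p$ is nonincreasing, and Theorem \ref{thm:osc}(i) applies. We use the discrete Kneser criterion with iterated logarithms; see Luef and Teschl \cite{LT}. It says that, for any $\ell\geq0$, equation \eqref{eq:SL} is oscillatory if
\[
L_\ell(n)^2\Big(4n^2q_n-\sum_{j<\ell}L_j(n)^{-2}\Big)
\]
has lower limit greater than $1$, and is not oscillatory if this quantity has upper limit less than $1$. In our case
\[
4n^2q_n=\sum_{j<k}L_j(n)^{-2}+cL_k(n)^{-2}+O\big((\log n)^{-3}\big).
\]
Take $\ell=k$ if $c\neq1$, and $\ell=k+1$ if $c=1$.

(ii) Suppose that $\alpha\geq2$, and put $x_i=n_k^{-1/4}$ for $n_{k-1}<i\leq n_k$. For such $i$,
\[
(Px)_i\leq n_k^{-1/4}+\frac{n_{k-1}}{n_k}+\sum_{l>k}n_l^{-1/4}=x_i+O(x_i^2).
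\]
So \eqref{eq:weak} holds, and the graph is almost surely disconnected.

Now let $\alpha<2$, and suppose that the recursion survives. By \eqref{eq:mono}, $x_n$ takes a constant value $\xi_k$ for $n_{k-1}<n\leq n_k$, and $\xi_k$ decreases to $0$. For large $k$,
\[
\frac{\xi_k}{1-\xi_k}=u_{n_k}=B_{n_k}+\frac{A_{n_k}}{n_k}\geq\frac{\xi_{k+1}}2+\xi_k .
\]
Hence $\xi_{k+1}\leq4\xi_k^2$ for large $k$, and so $\xi_k\leq\exp(-\epsilon2^k)$ for some $\epsilon>0$ and all large $k$. This contradicts $u_{n_k}\geq x_1/n_k$, since $\log n_k\sim\alpha^k$. By Theorem \ref{thm:dubins}, the graph is almost surely connected.
\end{proof}

\end{document}
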